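\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\B{{\mathcal{B}}}
\def\BB{{\mathcal{B}_1}}
\def\CC{{\mathcal{B}_2}}
\def\la{\langle}
\def\ra{\rangle}
\allowdisplaybreaks
\begin{document}
\title[Heat content asymptotics]{Heat content asymptotics with transmittal
and transfer boundary conditions from a boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short direct proof of the formulas of Gilkey and Kirsten for the
heat content coefficients with transmittal and transfer boundary conditions.
One recursion along the normal geodesics treats both conditions and also
proves that the complete asymptotic expansion exists.
\newline Subject Classification: 58J50
\end{abstract}
\maketitle

\section{Introduction}\label{Sect1}
Let $M_+$ and $M_-$ be compact Riemannian manifolds of dimension $m$ which
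share a smooth boundary $\Sigma$ and induce the same metric on it. Each
carries a vector bundle $V_\pm$ and an operator $D_\pm$ of Laplace type. We
write $M$ for the disjoint union, $V$ and $D$ for the resulting bundle and
operator, and $f=(f_+,f_-)$ for a section. Fix a boundary operator $\B$, an
initial temperature $\phi\in C^\infty(V)$, and a specific heat
$\rho\in C^\infty(V^*)$. The temperature $u=e^{-tD_\B}\phi$ solves
\begin{equation}\label{heat}
(\partial_t+D)u=0,\qquad \B u=0,\qquad
\lim_{t\downarrow0}u=\phi\ \text{ in }L^2.
\end{equation}
We are interested in the {\it heat content} and in its expansion as
$t\downarrow0$:
\begin{equation}\label{expansion}
\beta(\phi,\rho,D,\B)(t):=\int_Mu\cdot\rho\ \sim\
\sum_{n\ge0}\beta_n(\phi,\rho,D,\B)t^{n/2}.
\end{equation}

Two ways of coupling $M_+$ to $M_-$ will concern us. On each side, let $f'$
be the derivative of $f$ along the inward unit normal, taken with the
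connection determined by $D$. If $V_+|_\Sigma=V_-|_\Sigma$ and $U$ is an
endomorphism of this bundle, the {\it transmittal boundary operator} is
\begin{equation}\label{B1}
\BB f:=(f_+-f_-)|_\Sigma\oplus(f_+'+f_-'-Uf_+)|_\Sigma.
\end{equation}
For arbitrary $V_\pm$, possibly of different ranks, and any endomorphism $S$
of $W:=V_+|_\Sigma\oplus V_-|_\Sigma$, the {\it transfer boundary operator} is
\begin{equation}\label{B2}
\CC f:=(f'+Sf)|_\Sigma,\qquad
S=\begin{pmatrix}S_{++}&S_{+-}\\S_{-+}&S_{--}\end{pmatrix}.
\end{equation}
These model perfect and imperfect thermal contact, respectively \cite{CJ}.
No self-adjointness is assumed.

Gilkey and Kirsten \cite{GK} found $\beta_0,\dots,\beta_3$ for both
operators; see \cite[Chapter 2]{G} for a general account of their method.
They take the existence and locality of the expansion as known and write the
coefficients with undetermined constants, $52$ of them for $\BB$. The
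constants are then fixed by the Dirichlet and Robin formulas, by functorial
properties, and by several families of examples.

We use none of these ingredients. In Section \ref{Sect2} we write down the
temperature itself, up to an arbitrarily small error, and integrate it. This
gives one formula, Theorem \ref{mixed}, for boundary conditions of Dirichlet
type on a subbundle of $W$ and of Robin type on a complement. The only
analytic fact required is that the heat semigroup exists on $L^2$. The
results of \cite{GK} follow by substitution: Theorem \ref{transmittal} in
Section \ref{Sect3} is their Theorems 3.1 and 3.2, and Theorem \ref{transfer}
in Section \ref{Sect4} is their Theorem 4.3.

The tools are classical. Transport equations for the heat equation go back to
Minakshisundaram and Pleijel \cite{MP}; see also the ray method of Cohen and
Lewis \cite{CL}. Our profiles are the repeated integrals of the error function
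\cite[Appendix II]{CJ}, and it is a standard device to regard an interface
problem as a boundary problem for $W$. The closest argument known to us is
that of Schilling \cite{Sch}. He applies progressing waves and transport
equations for the wave equation to the heat flow out of a domain in a smooth
manifold without boundary, a problem treated earlier in \cite{BG15}. Our
ansatz is a parabolic counterpart of his, arranged to satisfy boundary
conditions. For Euclidean media with different diffusivities, see \cite{BGR}.

\section{Mixed Dirichlet and Robin boundary conditions}\label{Sect2}

We first fix notation, keeping the sign conventions of \cite{GK}. There are a
unique connection $\nabla$ and a unique endomorphism $E$ with
$D=-(\operatorname{Tr}\nabla^2+E)$. The formal adjoint $\tilde D$ on $V^*$ is
given in the same way by the dual connection $\tilde\nabla$ and the transpose
$E^*$. Let $r$ be the distance to $\Sigma$, and choose $\varepsilon>0$ so that
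$\{r\le2\varepsilon\}$ is a collar on both sides. There we use an orthonormal
frame with $e_m=\partial_r$ and with $e_a$, $1\le a<m$, tangent to the level
sets of $r$. Repeated indices are summed, and `:' is covariant differentiation
within the level sets. Put $L_{ab}:=g(\nabla_{e_a}e_b,e_m)$ and
$\kappa:=L_{aa}$, and normalize the curvature so that
$R_{amma}=\operatorname{Ric}(e_m,e_m)$. If $dy_r$ is the measure on the level
sets, the first variation formula and the traced Riccati equation read
\begin{equation}\label{riccati}
\partial_r(dy_r)=-\kappa\,dy_r,\qquad
\partial_r\kappa=L_{ab}L_{ab}+R_{amma}.
\end{equation}

All the geometry will enter through the operators
\begin{gather*}
X:=\nabla_m-\tfrac12\kappa,\qquad Qf:=-f_{:aa}-qf,\quad\text{where}\\
q:=E-\tfrac14\kappa^2+\tfrac12L_{ab}L_{ab}+\tfrac12R_{amma}.
\end{gather*}
Define $\tilde X$ and $\tilde Q$ on $V^*$ using $\tilde\nabla$ and $E^*$. Let
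$\la f,\rho\ra_r$ be the sum of the integrals of $f_\pm\cdot\rho_\pm$ over the
two level sets at distance $r$, and put $\la\ ,\ \ra:=\la\ ,\ \ra_0$. We have
\begin{align*}
\operatorname{Tr}\nabla^2f&=\nabla_m^2f-\kappa\nabla_mf+f_{:aa},\\
X^2f&=\nabla_m^2f-\kappa\nabla_mf
 +(\tfrac14\kappa^2-\tfrac12\partial_r\kappa)f.
\end{align*}
Together with (\ref{riccati}) and integration by parts on $\Sigma$, this gives
\begin{gather}
D=-X^2+Q,\qquad\tilde D=-\tilde X^2+\tilde Q,\qquad
\la Qf,\rho\ra=\la f,\tilde Q\rho\ra,\label{split}\\
\partial_r\la f,\rho\ra_r=\la Xf,\rho\ra_r+\la f,\tilde X\rho\ra_r.
\label{leibniz}
\end{gather}

Now let $\Pi_D$ and $\Pi_R=1-\Pi_D$ be smooth projections of $W$ which are
orthogonal for some choice of Hermitian metrics on $V_+$ and $V_-$. Let $S$ be
any endomorphism of $W$. We regard $\kappa=\kappa_+\oplus\kappa_-$ as an
endomorphism of $W$, put $T:=S+\frac12\kappa$, and define on $\Sigma$
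\begin{gather*}
\B f:=\Pi_Df+\Pi_R(f'+Sf)=\Pi_Df+\Pi_R(X+T)f,\\
N\phi:=\Pi_R(X\phi+T\Pi_R\phi),\qquad
\tilde N\rho:=\Pi_R^*(\tilde X\rho+T^*\Pi_R^*\rho).
\end{gather*}

When the two sides are not coupled, Dirichlet, Robin, and mixed conditions
have been studied by invariance theory \cite{BDG,BG94,DG} and by heat kernel
expansions \cite{McA}. Savo \cite{Savo} obtained a recursion for all the
Dirichlet coefficients of the scalar Laplacian. We do not rely on these
results. In the following theorem $\Pi_D$ and $S$ may couple the two sides,
and they need not commute with $\kappa$ or with $\nabla$.

\begin{theorem}\label{mixed}
The expansion {\rm(\ref{expansion})} exists to all orders, its coefficients
are locally computable, and:
\begin{enumerate}
\item $\beta_0(\phi,\rho,D,\B)=\int_M\phi\cdot\rho$.
\smallskip
\item $\beta_1(\phi,\rho,D,\B)=-\frac2{\sqrt\pi}\la\Pi_D\phi,\rho\ra$.
\smallskip
\item $\beta_2(\phi,\rho,D,\B)=-\int_MD\phi\cdot\rho+\la N\phi,\rho\ra
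 -\la\Pi_D\phi,\tilde X\rho\ra$.
\smallskip
\item $\beta_3(\phi,\rho,D,\B)=\frac4{3\sqrt\pi}\big(\la\Pi_DD\phi,\rho\ra
 +\la\Pi_D\phi,\tilde D\rho\ra$
\smallbreak\qquad
 $-\frac12\la\Pi_DQ\Pi_D\phi,\rho\ra+\la N\phi,\tilde N\rho\ra\big)$.
\end{enumerate}
\end{theorem}

We start with the usual stability estimate. Norms are those of $L^2(V)$.

\begin{lemma}\label{stable}
Let $v$ be smooth on $M\times(0,1]$, with $\B v=0$ and with $v(t)\to\phi$ in
$L^2$ as $t\downarrow0$. Then
$\|v(t)-u(t)\|\le C\int_0^t\|(\partial_s+D)v(s)\|\,ds$ for $t\le1$.
\end{lemma}

To see this, we recall how $D_\B$ is defined. Choose a unitary connection
$\nabla^0$ for the metrics above. Then $D=(\nabla^0)^*\nabla^0+A$ with $A$ of
first order, and $\nabla_m+S=\nabla_m^0+S^0$ for an endomorphism $S^0$ of $W$.
On $\{f\in H^1(V):\Pi_Df|_\Sigma=0\}$ consider the form
$$a(f,g):=(\nabla^0f,\nabla^0g)+(Af,g)-(S^0f,g)_{L^2(\Sigma)}.$$
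By the trace inequality, for $g=f$ the last two terms are bounded by
$\frac12\|\nabla^0f\|^2+C\|f\|^2$. Thus $a$ is densely defined, closed, and
sectorial. The operator $D_\B$ associated with such a form is $m$-sectorial,
so $-D_\B$ generates a strongly continuous semigroup
\cite[Theorems VI.2.1 and IX.1.24]{Kato}. Since $\Pi_D$ is orthogonal, Green's
formula gives $a(f,g)=(Df,g)$ when $f$ is smooth and $\B f=0$; such an $f$
therefore lies in the domain of $D_\B$, and $D_\B f=Df$. Differentiating
$e^{-(t-s)D_\B}v(s)$ in $s$ now yields
$$v(t)-u(t)=\int_0^te^{-(t-s)D_\B}(\partial_s+D)v(s)\,ds,$$
and the lemma follows. \qed

\medbreak
Next we construct the boundary layer. For $r\ge0$ and $j\ge0$, set
$$h_{-1}(r,t):=\frac{e^{-r^2/4t}}{\sqrt{\pi t}},\qquad
h_j(r,t):=\frac1{j!}\int_0^\infty s^jh_{-1}(r+s,t)\,ds.$$
Each $h_j$ solves $\partial_th_j=\partial_r^2h_j$, because $h_{-1}$ does.
Integration by parts, the Gaussian moments, and the inequality
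$(r+s)^2\ge r^2+s^2$ show
\begin{equation}\label{profiles}
\begin{gathered}
\partial_rh_j=-h_{j-1},\qquad
h_j(0,t)=\tau_j:=\frac{t^{j/2}}{\Gamma(1+j/2)},\\
0\le h_j\le e^{-r^2/4t}\tau_j.
\end{gathered}
\end{equation}
The last two relations also hold for $j=-1$. By (\ref{split}), any section $w$
over the collar which is independent of $t$ satisfies
\begin{equation}\label{product}
(\partial_t+D)(h_jw)=2h_{j-1}Xw+h_jDw.
\end{equation}

Put $\phi_{2k}:=(-D)^k\phi$, put $\phi_j:=0$ for $j$ odd, and put $w_{-1}:=0$.
For $j\ge0$, define $w_j$ on the collar by
\begin{equation}\label{recursion}
\begin{aligned}
2Xw_j&=-Dw_{j-1},\\
w_j|_\Sigma&=-\Pi_D\phi_j+\Pi_R(X+T)(\phi_{j-1}+w_{j-1}).
\end{aligned}
\end{equation}
This is an initial value problem for a linear ordinary differential equation
along each normal geodesic, so it has a unique smooth solution. Having found
all the $w_j$, we multiply them by a cutoff in $r$ which is supported in
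$r<2\varepsilon$ and equals $1$ for $r\le\varepsilon$, and we keep the same
notation.

\begin{lemma}\label{layer}
For every $n\ge2$ we have
$u=\sum_{j=0}^n(\tau_j\phi_j+h_jw_j)+O(t^{n/2})$ in $L^2$.
\end{lemma}

We check the hypotheses of Lemma \ref{stable} for
$$v:=\sum_{j=0}^n(\tau_j\phi_j+h_jw_j)-\tau_n\,r\,w_{n+1}.$$
The bound in (\ref{profiles}) shows that $v\to\phi$ in $L^2$. The second line
of (\ref{recursion}) gives $\Pi_Rw_0=0$ and $\B(\phi_j+w_j)=\Pi_Rw_{j+1}$ on
$\Sigma$. Hence
$$\B(\tau_j\phi_j+h_jw_j)=\tau_j\Pi_Rw_{j+1}-\tau_{j-1}\Pi_Rw_j.$$
The sum telescopes to $\tau_n\Pi_Rw_{n+1}=\B(\tau_nrw_{n+1})$, so $\B v=0$.
By (\ref{product}),
$$(\partial_t+D)\sum_{j=0}^nh_jw_j
=\sum_{j=0}^nh_{j-1}(2Xw_j+Dw_{j-1})+h_nDw_n.$$
The sum on the right vanishes for $r\le\varepsilon$ and is exponentially small
for $r\ge\varepsilon$, and the last term is $O(t^{n/2})$. The operator
$\partial_t+D$ takes the Taylor polynomial
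$\sum_{j\le n}\tau_j\phi_j=\sum_{2k\le n}(-tD)^k\phi/k!$ to
$O(t^{\lfloor n/2\rfloor})$, and it takes $\tau_nrw_{n+1}$ to $O(t^{n/2-1})$.
Thus $\|(\partial_t+D)v\|=O(t^{n/2-1})$ and $\|v-u\|=O(t^{n/2})$. \qed

\medbreak
We can now prove Theorem \ref{mixed}. Let $F_j(r):=\la w_j,\rho\ra_r$. For
$j\le n$, integrating by parts $n-j$ times and using (\ref{profiles}) gives
$$\int_Mh_jw_j\cdot\rho=\int_0^\infty h_jF_j\,dr
=\sum_{l=0}^{n-j-1}\tau_{j+l+1}\,\partial_r^lF_j(0)+O(t^{n/2}).$$
As $n$ is arbitrary in Lemma \ref{layer}, the complete expansion exists, and
for every $n\ge0$
\begin{equation}\label{master}
\Gamma(1+\tfrac n2)\,\beta_n=\int_M\phi_n\cdot\rho
+\sum_{j=0}^{n-1}\partial_r^{\,n-1-j}F_j(0).
\end{equation}
By induction on $j$ in (\ref{recursion}), each $X^lw_j|_\Sigma$ is a local
expression in the data. By (\ref{leibniz}), $\beta_n$ is therefore locally
computable.

Since $Xw_0=0$ near $\Sigma$, we have $Dw_0=Qw_0$ there. The first three steps
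of (\ref{recursion}) thus give, on $\Sigma$,
\begin{gather*}
w_0=-\Pi_D\phi,\qquad w_1=N\phi,\qquad Xw_1=-\tfrac12Qw_0,\\
w_2=\Pi_DD\phi-\tfrac12\Pi_RQw_0+\Pi_RTN\phi.
\end{gather*}
In particular $F_0(0)=-\la\Pi_D\phi,\rho\ra$,
$\partial_rF_0(0)=-\la\Pi_D\phi,\tilde X\rho\ra$, and
$F_1(0)=\la N\phi,\rho\ra$. Assertions (1)--(3) follow from (\ref{master}).
For (4), we use (\ref{split}) and (\ref{leibniz}) to compute
\begin{align*}
\partial_r^2F_0(0)&=\la w_0,\tilde X^2\rho\ra
 =\la Qw_0,\rho\ra+\la\Pi_D\phi,\tilde D\rho\ra,\\
\partial_rF_1(0)&=-\tfrac12\la Qw_0,\rho\ra+\la N\phi,\tilde X\rho\ra,\\
F_2(0)&=\la\Pi_DD\phi,\rho\ra-\tfrac12\la\Pi_RQw_0,\rho\ra
 +\la N\phi,T^*\Pi_R^*\rho\ra.
\end{align*}
The terms containing $Qw_0$ add up to $\frac12\la\Pi_DQw_0,\rho\ra$. Those
containing $N\phi=\Pi_RN\phi$ add up to $\la N\phi,\tilde N\rho\ra$. As
$\Gamma(\frac52)=\frac34\sqrt\pi$, this is assertion (4). \qed

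\section{The boundary operator $\BB$}\label{Sect3}

Suppose that $V_+|_\Sigma=V_-|_\Sigma$. For any quantity defined on both
sides, write $[f]:=f_+-f_-$ and $\{f\}:=f_++f_-$ on $\Sigma$. Put
$$J\phi:=\{\phi'\}-\tfrac12U\{\phi\}-\tfrac14[\kappa][\phi],\qquad
\tilde J\rho:=\{\rho'\}-\tfrac12U^*\{\rho\}-\tfrac14[\kappa][\rho].$$

\begin{theorem}\label{transmittal}
With transmittal boundary conditions:
\begin{enumerate}
\item $\beta_0(\phi,\rho,D,\BB)=\int_M\phi\cdot\rho$.
\smallskip
\item $\beta_1(\phi,\rho,D,\BB)=-\frac1{\sqrt\pi}\int_\Sigma[\phi]\cdot[\rho]$.
\smallskip
\item $\beta_2(\phi,\rho,D,\BB)=-\int_MD\phi\cdot\rho
 +\int_\Sigma\big(\frac18\{\kappa\}[\phi]\cdot[\rho]
 +\frac12\{\phi'\}\cdot\{\rho\}$
\smallbreak\qquad
 $-\frac12[\phi]\cdot[\rho']-\frac14U\{\phi\}\cdot\{\rho\}\big)$.
\smallskip
\item $\beta_3(\phi,\rho,D,\BB)=\frac1{6\sqrt\pi}\int_\Sigma
 \big(4[D\phi]\cdot[\rho]+4[\phi]\cdot[\tilde D\rho]
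 +4J\phi\cdot\tilde J\rho$
\smallbreak\qquad
 $-\nabla_a^+[\phi]\cdot\tilde\nabla_a^+[\rho]
 -\nabla_a^-[\phi]\cdot\tilde\nabla_a^-[\rho]
 +\{q\}[\phi]\cdot[\rho]\big)$.
\end{enumerate}
\end{theorem}

We apply Theorem \ref{mixed} with
$$\Pi_Df:=\tfrac12([f],-[f]),\qquad\Pi_Rf:=\tfrac12(\{f\},\{f\}),\qquad
S:=-\tfrac12(U\oplus U).$$
These projections are orthogonal for any Hermitian metrics on $V_\pm$ which
agree on $\Sigma$, and $\B f=0$ is equivalent to $\BB f=0$. Since
$N\phi=\Pi_R(\phi'+S\Pi_R\phi-\frac12\kappa\Pi_D\phi)$, and likewise for
$\tilde N$, we find
\begin{gather*}
N\phi=\tfrac12(J\phi,J\phi),\qquad
\tilde N\rho=\tfrac12(\tilde J\rho,\tilde J\rho),\qquad
\la\Pi_Df,\rho\ra=\tfrac12\int_\Sigma[f]\cdot[\rho],\\
\la\Pi_DQ\Pi_D\phi,\rho\ra=\tfrac14\int_\Sigma(Q_++Q_-)[\phi]\cdot[\rho].
\end{gather*}
Assertions (1) and (2) are immediate, and (4) follows after integrating the
tangential Laplacians by parts. In (3), the boundary integrand is
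$$\tfrac12J\phi\cdot\{\rho\}-\tfrac12[\phi]\cdot[\rho']
+\tfrac14[\phi]\cdot[\kappa\rho],$$
and we substitute $[\kappa\rho]=\frac12[\kappa]\{\rho\}+\frac12\{\kappa\}[\rho]$.
\qed

\medbreak
It remains to multiply out and read off the universal constants $a_i$, in the
numbering of \cite[Theorems 3.1 and 3.2]{GK}. Each integrand is unchanged when
the labels $+$ and $-$ are exchanged. It is therefore enough to list the terms
which pair $\phi_+$ with $\rho_+$ and those which pair $\phi_+$ with $\rho_-$.
Endomorphisms always act on the factor $\phi$. Assertion (2) gives
$a_1=-1/\sqrt\pi$ and $a_2=1/\sqrt\pi$. Assertion (3) gives
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\phantom{+}\frac18(\kappa_++\kappa_-)(\phi_+\rho_+-\phi_+\rho_-)\quad
 &(a_3=a_4=\frac18,\ a_5=a_6=-\frac18)\\
+\frac12(\phi_+'\rho_++\phi_+'\rho_-)&(a_7=a_8=\frac12)\\
-\frac12(\phi_+\rho_+'-\phi_+\rho_-')&(a_9=-\frac12,\ a_{10}=\frac12)\\
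-\frac14U(\phi_+\rho_++\phi_+\rho_-)&(a_{11}=a_{12}=-\frac14).
\end{array}$$

For assertion (4), let $\omega_a:=\nabla_a^+-\nabla_a^-$, which changes sign
when the labels are exchanged. We substitute
$\nabla_a^-\phi_+=(\nabla_a^+-\omega_a)\phi_+$ and
$\tilde\nabla_a^-=\tilde\nabla_a^++\omega_a^*$, and we note that
$$\{q\}+\tfrac14[\kappa]^2=\{E\}+\tfrac12\{L_{ab}L_{ab}\}
+\tfrac12\{R_{amma}\}-\tfrac12\kappa_+\kappa_-.$$
Omitting the factor $1/(6\sqrt\pi)$, the terms in $\phi_+$ and $\rho_+$ are
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\phantom{+}4(D_+\phi_+\cdot\rho_++\phi_+\cdot\tilde D_+\rho_+)&(a_{20}=4)\\
-(\omega_a\nabla_a^+\phi_+\cdot\rho_+
 -\omega_a\phi_+\cdot\tilde\nabla_a^+\rho_+)&(a_{22}=-1)\\
+4\phi_+'\rho_+'-2\nabla_a^+\phi_+\cdot\tilde\nabla_a^+\rho_+
 &(a_{24}=4,\ a_{26}=-2)\\
-2U(\phi_+'\rho_++\phi_+\rho_+')&(a_{28}=-2)\\
-(\kappa_+-\kappa_-)(\phi_+'\rho_++\phi_+\rho_+')&(a_{30}=-1,\ a_{31}=1)\\
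+(\omega_a\omega_a-\frac12\kappa_+\kappa_-)\phi_+\rho_+
 &(a_{34}=1,\ a_{37}=-\frac12)\\
+\frac12(L_{ab}^+L_{ab}^++L_{ab}^-L_{ab}^-)\phi_+\rho_+
 &(a_{41}=a_{43}=\frac12)\\
+(\kappa_+-\kappa_-)U\phi_+\rho_+&(a_{46}=1,\ a_{47}=-1)\\
+(U^2+E_++E_-)\phi_+\rho_+&(a_{49}=a_{51}=a_{52}=1)\\
+\frac12(R_{amma}^++R_{amma}^-)\phi_+\rho_+&(a_{57}=a_{58}=\frac12),
\end{array}$$
and the terms in $\phi_+$ and $\rho_-$ are
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
-4(D_+\phi_+\cdot\rho_-+\phi_+\cdot\tilde D_-\rho_-)&(a_{21}=-4)\\
-(\omega_a\nabla_a^+\phi_+\cdot\rho_-
 +\omega_a\phi_+\cdot\tilde\nabla_a^-\rho_-)&(a_{23}=-1)\\
+4\phi_+'\rho_-'+2\nabla_a^+\phi_+\cdot\tilde\nabla_a^-\rho_-
 &(a_{25}=4,\ a_{27}=2)\\
-2U(\phi_+'\rho_-+\phi_+\rho_-')&(a_{29}=-2)\\
+(\kappa_+-\kappa_-)(\phi_+'\rho_--\phi_+\rho_-')&(a_{32}=1,\ a_{33}=-1)\\
+\frac12(\kappa_+\kappa_--L_{ab}^+L_{ab}^+-L_{ab}^-L_{ab}^-)\phi_+\rho_-
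 &(a_{39}=\frac12,\ a_{45}=-\frac12)\\
+(U^2-E_+-E_-)\phi_+\rho_-&(a_{50}=1,\ a_{53}=-1)\\
-\frac12(R_{amma}^++R_{amma}^-)\phi_+\rho_-&(a_{59}=-\frac12).
\end{array}$$
No other invariants occur, so the constants $a_{35}$, $a_{36}$, $a_{38}$,
$a_{40}$, $a_{42}$, $a_{44}$, $a_{48}$, $a_{54}$, $a_{55}$, and $a_{56}$
vanish. All $52$ values agree with those of \cite{GK}.

\section{The boundary operator $\CC$}\label{Sect4}

Here $V_+$ and $V_-$ are again unrelated. The dual of the operator in
(\ref{B2}) is $\tilde{\B}_2\rho:=(\rho'+S^*\rho)|_\Sigma$, where $S^*$ is the
transpose of $S$ on $W^*$. Take $\Pi_D=0$ and $\Pi_R=1$; these are orthogonal
for any metrics. Then $\B=N=\CC$ and $\tilde N=\tilde{\B}_2$, and Theorem
\ref{mixed} becomes:

\begin{theorem}\label{transfer}
With transfer boundary conditions:
\begin{enumerate}
\item $\beta_0(\phi,\rho,D,\CC)=\int_M\phi\cdot\rho$.
\smallskip
\item $\beta_1(\phi,\rho,D,\CC)=0$.
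\smallskip
\item $\beta_2(\phi,\rho,D,\CC)=-\int_MD\phi\cdot\rho
 +\int_\Sigma\CC\phi\cdot\rho$.
\smallskip
\item $\beta_3(\phi,\rho,D,\CC)=\frac4{3\sqrt\pi}
 \int_\Sigma\CC\phi\cdot\tilde{\B}_2\rho$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BGR} C. Bardos, D. Grebenkov, and A. Rozanova-Pierrat,
{\it Short time heat diffusion in compact domains with discontinuous
transmission boundary conditions}, arXiv:1509.02095.

\bibitem{BDG} M. van den Berg, S. Desjardins, and P. Gilkey,
{\it Functoriality and heat content asymptotics for operators of Laplace type},
Topol. Methods Nonlinear Anal. {\bf 2} (1993), 147--162.

\bibitem{BG94} M. van den Berg and P. Gilkey,
{\it Heat content asymptotics of a Riemannian manifold with boundary},
J. Funct. Anal. {\bf 120} (1994), 48--71.

\bibitem{BG15} M. van den Berg and P. Gilkey,
{\it Heat flow out of a compact manifold},
J. Geom. Anal. {\bf 25} (2015), 1576--1601.

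\bibitem{CJ} H. S. Carslaw and J. C. Jaeger,
{\it Conduction of heat in solids}, 2nd ed., Clarendon Press, Oxford, 1959.

\bibitem{CL} J. K. Cohen and R. M. Lewis,
{\it A ray method for the asymptotic solution of the diffusion equation},
J. Inst. Math. Appl. {\bf 3} (1967), 266--290.

\bibitem{DG} S. Desjardins and P. Gilkey,
{\it Heat content asymptotics for operators of Laplace type with Neumann
boundary conditions}, Math. Z. {\bf 215} (1994), 251--268.

\bibitem{G} P. Gilkey,
{\it Asymptotic formulae in spectral geometry}, Chapman \& Hall/CRC, 2004.

\bibitem{GK} P. Gilkey and K. Kirsten,
{\it Heat content asymptotics with transmittal and transmission boundary
conditions}, arXiv:math-ph/0206022.

\bibitem{Kato} T. Kato,
{\it Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{McA} D. M. McAvity,
{\it Surface energy from heat content asymptotics},
J. Phys. A {\bf 26} (1993), 823--830.

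\bibitem{MP} S. Minakshisundaram and \AA. Pleijel,
{\it Some properties of the eigenfunctions of the Laplace-operator on
Riemannian manifolds}, Canad. J. Math. {\bf 1} (1949), 242--256.

\bibitem{Savo} A. Savo,
{\it Uniform estimates and the whole asymptotic series of the heat content on
manifolds}, Geom. Dedicata {\bf 73} (1998), 181--214.

\bibitem{Sch} N. Schilling,
{\it Short-time heat content asymptotics via the wave and eikonal equations},
arXiv:2001.08789.
\end{thebibliography}
\end{document}
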